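\documentclass[a4paper,11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,tikz}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\R}{\mathbb{R}}

\title{The Approximation Ratio of the 2-Opt Heuristic\\
for the Euclidean TSP: A Short Proof in Every Dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The 2-Opt heuristic shortens a traveling salesman tour by exchanging two edges
at a time. Brodowsky and Hougardy showed that its approximation ratio for $n$
cities in the Euclidean plane is $\Theta(\log n/\log\log n)$. We give a short,
self-contained proof of this theorem. The upper bound follows from packing
intervals on a line and from double counting the points in which hyperplanes
meet an optimal tour. Planarity is not used, so the same proof determines the
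approximation ratio in every fixed dimension $d\ge 2$.
\end{abstract}

\section{Introduction}

In the \emph{Euclidean Traveling Salesman Problem} (Euclidean TSP) one looks
for a shortest closed tour through $n$ given points of $\R^d$, called cities.
The problem is NP-hard already for $d=2$~\cite{Pap}. A common way to find good
tours in practice is the \emph{2-Opt heuristic}~\cite{Ben}, which exchanges two
edges of the current tour for two new ones until no such exchange saves length.

Chandra, Karloff, and Tovey~\cite{CKT} showed that the resulting tour is at
most $O(\log n)$ times as long as an optimal one, and that in the plane the
factor can be $\Omega(\log n/\log\log n)$. Brodowsky and Hougardy~\cite{BH}
proved the matching upper bound for $d=2$. Their proof subdivides an optimal
and a locally optimal tour until they no longer cross, splits the latter into
five edge sets, and encodes four of these sets by weighted arborescences in
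planar dual graphs. A sequence of five lemmas then bounds the weight of such an
arborescence.

We prove the upper bound with three short lemmas that work directly with the
given tours. No uncrossing, planar duality, or arborescences are needed, and
the argument reads the same in every dimension. We also include a brief proof
of the lower bound. The case $d=2$ of the following theorem is the main result
of~\cite{BH}.

\begin{theorem}\label{thm:main}
Fix $d\ge2$. On Euclidean TSP instances with $n$ cities in $\R^d$, the 2-Opt
heuristic has approximation ratio $\Theta(\log n/\log\log n)$.
\end{theorem}

\paragraph{Related Results.}
Brodowsky, Hougardy, and Zhong~\cite{BHZ} carried the proof of~\cite{BH} over
to $p$-norms in the plane, and gave an example showing that it does not extend
to $\R^3$. For $d\ge3$ we know of no earlier upper bound below the $O(\log n)$
of~\cite{CKT}. In general metric spaces the ratio is $\sqrt{n/2}$~\cite{HZZ}.

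The \emph{$k$-Opt heuristic} may exchange up to $k$ edges in one step. For each
fixed $k\ge2$ its approximation ratio in the plane is
$\Omega(\log n/\log\log n)$~\cite{BHZ}. Since 2-Opt cannot improve a tour
returned by $k$-Opt, Theorem~\ref{thm:main} has the following consequence.

\begin{corollary}
Fix $d\ge2$ and $k\ge2$. On Euclidean TSP instances with $n$ cities in $\R^d$,
the $k$-Opt heuristic has approximation ratio $\Theta(\log n/\log\log n)$.
\end{corollary}

The idea behind our upper bound comes from the analyst's traveling salesman
theorem of Jones~\cite{Jon} and Okikiolu~\cite{Oki}: at most locations and
scales, a curve of finite length is close to a line. We need only a crude form
of this fact, which we prove from scratch. Crofton's formula, our tool for
doing so, was used by Bishop~\cite{Bis} in his work on that theorem. We also
borrow the greedy selection from Vitali's covering lemma, the farthest-point
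ordering of Gonzalez~\cite{Gon}, and the observation of~\cite{CKT} that a
locally optimal tour cannot contain two almost identical edges. The layered
instances for the lower bound follow~\cite{CKT}, and similar point sets were
used by Alon and Azar~\cite{AA}. For that part we contribute only a convenient
way to close the tour and to check it.

\paragraph{Organization of the paper.}
Section~\ref{sec:tours} fixes the notation and divides the edges of a locally
optimal tour into flat and bent ones. We bound the length of the flat edges in
Section~\ref{sec:flat} and that of the bent edges in Section~\ref{sec:bent}.
Section~\ref{sec:lower} contains the instances for the lower bound, and
Section~\ref{sec:proof} puts the estimates together.

\section{Euclidean Tours and 2-Optimality}\label{sec:tours}

Let $V\subset\R^d$ be a set of $n\ge3$ cities. A \emph{tour} is a directed
cycle with vertex set $V$, which we also regard as a closed polygonal curve. An
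edge $e=(a,b)$ has \emph{tail} $a$, \emph{head} $b$, and length $c(e)=|a-b|$.
The total length of an edge set $F$ is denoted by $c(F)$. We write $B(a,r)$ for
the closed ball with center $a$ and radius $r$. Logarithms are natural, and the
constants in $O(\cdot)$ and $\Omega(\cdot)$ depend on $d$ only.

A step of the 2-Opt heuristic removes two edges $(a,b)$ and $(x,y)$, joins $a$
to $x$ and $b$ to $y$, and reverses the path between $b$ and $x$. A tour is
\emph{2-optimal} if no step shortens it, that is, if any two distinct edges
$(a,b)$ and $(x,y)$ of the tour satisfy
\begin{equation}\label{eq:2opt}
|a-x|+|b-y|\ \ge\ |a-b|+|x-y|.
\end{equation}
As the initial tour is arbitrary, the possible outputs are exactly the
2-optimal tours. The \emph{approximation ratio} is therefore the supremum of
$c(S)/c(T)$ over all instances with $n$ cities, where $S$ is a 2-optimal tour
and $T$ is a shortest tour.

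\subsection{Flat and Bent Edges}

Until the end of Section~\ref{sec:bent} we fix such tours $S$ and $T$ and a
real parameter $K>1$. For an edge $e=(a,b)$ of $S$ put
\[ \delta(e):=\frac{c(e)}{24K}. \]
We call $e$ \emph{flat} if there is a line that passes within distance
$3\delta(e)$ of every city in $B(a,3c(e))$. Otherwise we call $e$ \emph{bent}.

We will show that flat edges whose lengths lie within a factor $K$ of each
other have total length $O(c(T))$, and that all bent edges together have length
$O(K^{2d+5})\cdot c(T)$. The upper bound then follows by taking for $K$ a small
power of $\log n$.

\section{Flat Edges and Intervals}\label{sec:flat}

On a line, two edges that point the same way and overlap
violate~\eqref{eq:2opt}. Near a flat edge this remains true up to a small
error.

\begin{lemma}\label{lem:flat}
For every $r>0$, the flat edges $e$ with $r/K<c(e)\le r$ have total length at
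most $24\,c(T)$.
\end{lemma}

\begin{proof}
We split these edges into groups. As long as edges remain, choose a longest
remaining edge $e=(a,b)$ as a \emph{leader}, and remove all remaining edges with
tail in $B(a,2c(e))$. The removed edges, including $e$, form the group of $e$.
The balls $B(a,c(e))$ of the leaders are pairwise disjoint. Since $T$ visits
both $a$ and $b$, it has length at least $c(e)$ inside $B(a,c(e))$. Hence the
leaders have total length at most $c(T)$, and it suffices to show that the
group of a leader $e=(a,b)$ has total length at most $24\,c(e)$.

Put $\eta:=3\delta(e)$. Every edge of the group is longer than $c(e)/K=8\eta$.
Its endpoints lie in $B(a,3c(e))$, and thus within distance $\eta$ of the line
given by the flatness of $e$. Identify this line with $\R$ and let $\bar x$ be
the orthogonal projection of $x$ onto it. Any two of these endpoints satisfy
\[ |\bar x-\bar y|\ \le\ |x-y|\ \le\ |\bar x-\bar y|+2\eta. \]
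To each edge $f=(x,y)$ of the group with $\bar x\le\bar y$ assign the open
interval $(\bar x+\eta,\bar y-\eta)$. Its length is at least
$c(f)-4\eta\ge c(f)/2$. Suppose that the intervals of two such edges $(x,y)$
and $(u,v)$ intersect. Then
$\omega:=\min(\bar y,\bar v)-\max(\bar x,\bar u)>2\eta$, and
\begin{align*}
|x-u|+|y-v|\ &\le\ |\bar x-\bar u|+|\bar y-\bar v|+4\eta\\
 &=\ (\bar y-\bar x)+(\bar v-\bar u)-2\omega+4\eta\ <\ |x-y|+|u-v|,
\end{align*}
contrary to~\eqref{eq:2opt}. So the intervals are disjoint. They lie in the
projection of $B(a,3c(e))$, which has length $6\,c(e)$. The edges with
$\bar x\le\bar y$ therefore have total length at most $12\,c(e)$, and by
symmetry so do the others.
\end{proof}

\section{Bent Edges and Hyperplanes}\label{sec:bent}

The idea of this section is as follows. A typical hyperplane meets a straight
line only once. Near a bent edge the tour $T$ is not straight, so many
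hyperplanes meet it there twice. On the other hand, the length of $T$ limits
how often hyperplanes can meet it.

To make this precise, we say that a hyperplane $H$ \emph{detects} the edge
$e=(a,b)$ of $S$ if $H\cap T\cap B(a,4c(e))$ contains two points at distance
greater than $\delta(e)$. For $d=2$, hyperplanes are simply lines.

\begin{lemma}\label{lem:few}
A hyperplane $H$ that meets $T$ in $m<\infty$ points detects at most
$O(K^{2d})\cdot m$ edges of $S$.
\end{lemma}

\begin{proof}
Order the points of $H\cap T$ as $p_1,\dots,p_m$, always choosing as $p_i$ a
point farthest from $\{p_1,\dots,p_{i-1}\}$. Let $\rho_i$ be its distance from
this set, so that $\infty=\rho_1\ge\rho_2\ge\dots\ge\rho_m$.

Let $e=(a,b)$ be detected by $H$, and write $\ell=c(e)$ and $\delta=\delta(e)$.
Let $j$ be the last index with $\rho_j>\delta/2$. Every point of $H\cap T$ is
within distance $\delta/2$ of one of $p_1,\dots,p_j$. The two points in the
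definition of detection thus yield two distinct points
$p_h,p_i\in B(a,5\ell)$ with $h<i\le j$. We charge $e$ to $p_i$ and note that
$\delta/2<\rho_i\le10\ell$, that is,
\[ \rho_i/10\ \le\ \ell\ <\ 48K\rho_i. \]

Consequently, every edge charged to $p_i$ has length at least $\rho_i/10$ and
has both endpoints in $B(p_i,6\cdot48K\rho_i)$. Cover this ball by $O(K^d)$
cubes of diameter less than $\rho_i/10$. Two of these edges with their tails in
a common cube and their heads in a common cube would violate~\eqref{eq:2opt}.
Hence $O(K^{2d})$ edges are charged to $p_i$.
\end{proof}

Next we need a measure $\mu$ on hyperplanes. Write a hyperplane as
$\{x:\langle g,x\rangle=t\}$, let $g\in\R^d$ be a standard Gaussian vector, and
use Lebesgue measure for $t\in\R$. All sets of hyperplanes below are
semialgebraic in $(g,t)$ and hence measurable. The distribution of $g$ is
invariant under rotations. For a unit vector $u$ the variable
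$\langle g,u\rangle$ is standard normal, so
$\mathbb{E}|\langle g,u\rangle|\le1$ and $\Pr[|\langle g,u\rangle|<s]\le s$ for
all $s>0$.

Let $H_z$ denote the hyperplane through $z$ with normal $g$. If all hyperplanes
in a set $\mathcal A$ meet a segment $\sigma$ with unit direction $u$, then the
substitution $t=\langle g,z\rangle$ with $z\in\sigma$ gives
\begin{equation}\label{eq:segment}
\mu(\mathcal A)\ =\ \int_\sigma
\mathbb{E}\bigl[\,|\langle g,u\rangle|\cdot\mathbf 1(H_z\in\mathcal A)\,\bigr]\,dz,
\end{equation}
where $dz$ is arc length. In particular, $\mu(\mathcal A)$ is at most the
length of $\sigma$. Almost every hyperplane meets each edge of $T$ at most
once, so summing over these edges gives Crofton's bound
\begin{equation}\label{eq:crofton}
\int|H\cap T|\,d\mu(H)\ \le\ c(T).
\end{equation}

\begin{figure}[t]
\centering
\begin{tikzpicture}[scale=1.15]
\fill[black!15] (0,0)--(5.12,2.071)--(0.7,0)--cycle;
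\draw[dashed] (-1.5,0)--(6.8,0);
\draw[dotted] (0,0) circle (0.7);
\draw[dotted] (5,2.4) circle (0.7);
\draw[thick] (0,0)--(0.7,0) (5,2.4)--(5.239,1.742);
\draw[red,thick] (0,0)--(0.15,0.4)--(0.45,0.35)--(0.7,0);
\draw[red,thick] (5,2.4)--(4.6,2.15)--(4.85,1.8)--(5.239,1.742);
\draw[blue] (-1.2,-0.673)--(6.5,2.67) node[right] {$H_z$};
\fill (0,0) circle (1.3pt) node[above left] {$a$};
\fill (0.7,0) circle (1.3pt) node[below right] {$a'$};
\fill (5,2.4) circle (1.3pt) node[above] {$v$};
\fill (5.239,1.742) circle (1.3pt) node[below right] {$v'$};
\fill (5.12,2.071) circle (1.3pt) node[above right] {$z$};
\end{tikzpicture}
\caption{A hyperplane (blue) that meets the segments $aa'$ and $vv'$ also meets
the two corresponding arcs of $T$ (red). The dotted balls have radius $\delta$.}
\label{fig:bent}
\end{figure}

\begin{lemma}\label{lem:many}
The hyperplanes that detect a given bent edge $e$ have measure
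$\Omega(c(e)/K^5)$.
\end{lemma}

\begin{proof}
Write $e=(a,b)$, $\ell=c(e)$, and $\delta=\delta(e)$. For a city $x$, follow $T$
from $x$ up to the first point $x'$ at distance $\delta$ from $x$. This point
exists because $T$ has diameter at least $\ell>2\delta$. By continuity, a
hyperplane that meets the segment $xx'$ also meets the arc of $T$ from $x$ to
$x'$, and so it contains a point of $T\cap B(x,\delta)$.

As $e$ is bent, some city $v\in B(a,3\ell)$ has distance greater than $3\delta$
from the line through $a$ and $a'$. In particular $|v-a|>3\delta$. Let
$\mathcal A$ be the set of hyperplanes that meet both segments $aa'$ and $vv'$
(Figure~\ref{fig:bent}). Each of them detects $e$.

Fix a point $z$ on $vv'$ and let $\alpha$ be the angle at $z$ in the triangle
$aza'$. This triangle has base $|a-a'|=\delta$ and height at least $2\delta$,
and its other two sides have length at most $4\ell$. Computing its area in two
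ways gives $\alpha\ge\sin\alpha\ge2\delta^2/(4\ell)^2$. The hyperplane $H_z$
cuts the plane of the triangle in a uniformly random line through $z$. Hence
\[ \Pr[H_z\in\mathcal A]\ =\ \frac{\alpha}{\pi}\ \ge\ 2s,
\qquad\text{where } s:=\frac{\delta^2}{16\pi\ell^2}=\Omega(K^{-2}). \]
Let $u$ be the unit direction of $vv'$. Since
$\Pr[|\langle g,u\rangle|<s]\le s$, with probability at least $s$ we have both
$H_z\in\mathcal A$ and $|\langle g,u\rangle|\ge s$. Now~\eqref{eq:segment} with
$\sigma=vv'$ gives $\mu(\mathcal A)\ge\delta s^2=\Omega(\ell/K^5)$.
\end{proof}

Let $N(H)$ be the number of bent edges detected by $H$. Applying
Lemma~\ref{lem:many}, Lemma~\ref{lem:few}, and~\eqref{eq:crofton} in this
order, we obtain
\begin{equation}\label{eq:bent}
\sum_{e\text{ bent}}c(e)\ \le\ O(K^5)\int N(H)\,d\mu
\ \le\ O(K^{2d+5})\int|H\cap T|\,d\mu\ \le\ O(K^{2d+5})\cdot c(T).
\end{equation}

\section{Long 2-Optimal Tours}\label{sec:lower}

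For the lower bound we work in the plane. Two criteria will be enough to verify
that a tour is 2-optimal.

\begin{lemma}\label{lem:criteria}
Two edges $e=(a,b)$ and $f=(x,y)$ in $\R^2$ satisfy~\eqref{eq:2opt} in each of
the following cases.
\begin{enumerate}
\item[(i)] For some point $o$, the segment $ao$ contains $b$ and the segment
$oy$ contains $x$.
\item[(ii)] The distance $h$ between the segments $e$ and $f$ satisfies
$h^2\ge c(e)\,c(f)$.
\end{enumerate}
\end{lemma}

\begin{proof}
In case (i), add the inequalities $|a-x|\ge|a-o|-|o-x|$ and
$|b-y|\ge|o-y|-|b-o|$.

In case (ii), the two segments are convex and so are separated by a strip of
width $h$. Choose coordinates in which the strip is horizontal and $e$ lies
above it. Then $u:=a-x$ and $w:=b-y$ have second coordinates $u_2,w_2\ge h$.
Moreover $|u-w|\ge|c(e)-c(f)|$. With $w^*:=(w_1,-w_2)$ we get
\[ (|u|+|w|)^2\ \ge\ |u-w^*|^2\ =\ |u-w|^2+4u_2w_2\ \ge\ (c(e)+c(f))^2.
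\qedhere \]
\end{proof}

\begin{figure}[t]
\centering
\begin{tikzpicture}[scale=1.1]
\draw[blue,thick] (-4,0)--(4,0)--(4,0.4)--(0,0.4)--(0,1.1)--(4,1.1)
  --(4,2.4)--(-4,2.4)--cycle;
\foreach \i in {-27,...,27} \fill ({4*\i/27},0) circle (0.9pt);
\foreach \i in {0,...,9} \fill ({4*\i/9},0.4) circle (1.3pt);
\foreach \i in {0,...,3} \fill ({4*\i/3},1.1) circle (1.3pt);
\foreach \i in {-1,0,1} \fill ({4*\i},2.4) circle (1.3pt);
\foreach \i/\y in {0/0,1/0.4,2/1.1,3/2.4}
  \node[right] at (4.1,\y) {\small row \i};
\node[below] at (-4,0) {$-W$};
\node[below] at (0,0) {$0$};
\node[below] at (4,0) {$W$};
\end{tikzpicture}
\caption{A sketch of the tour $S$ for $q=3$. The spacing is not to scale, and
the cities inside the vertical sides are omitted.}
\label{fig:lower}
\end{figure}

\begin{lemma}\label{lem:lower}
Let $q\ge3$ be odd and $n\ge q^{2q+2}$. There is an instance with $n$ cities in
$\R^2$ that has a 2-optimal tour at least $q/12$ times as long as a shortest
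tour.
\end{lemma}

\begin{proof}
Put $W:=q^{2q}$, $h_0:=0$, and $h_i:=h_{i-1}+q^{2i-1}$ for $1\le i\le q$. Then
$h_q\le W$. \emph{Row $i$} is the segment $[0,W]\times\{h_i\}$ if $0<i<q$, and
the segment $[-W,W]\times\{h_i\}$ if $i\in\{0,q\}$. Join rows $i-1$ and $i$ by a
vertical side, at their right ends for odd $i$ and at their left ends for even
$i$. Finally, join the left ends of rows $0$ and $q$. The result is a polygon
$S$ of length $(q+3)W+2h_q$; see Figure~\ref{fig:lower}.

As cities we take the integer points of the vertical sides and, for each $i$,
the points of row $i$ whose first coordinate is a multiple of $q^{2i}$. These
are at most $c(S)\le(q+5)W\le n$ points. We add further cities anywhere in row
$0$ until there are exactly $n$, and orient $S$ to obtain a tour.

To see that $S$ is 2-optimal, consider two of its edges. If they lie on the
same side or on consecutive sides of the polygon,
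Lemma~\ref{lem:criteria}(i) applies, with $o$ the head of the earlier edge or
the common corner, respectively. Otherwise they lie on disjoint sides, and we
name them $e$ and $f$ so that $c(e)\ge c(f)$. If $c(e)\le1$, then
Lemma~\ref{lem:criteria}(ii) applies because disjoint sides have distance at
least $1$. If $c(e)>1$, then $e$ lies in a row $i\ge1$, so $c(e)=q^{2i}$ and
$c(f)\le q^{2i-2}$. Every side disjoint from row $i$ has distance at least
$q^{2i-1}$ from it, and Lemma~\ref{lem:criteria}(ii) applies again.

It remains to find a short tour. Take row $0$ and all vertical sides, of total
length at most $4W$. For each $i\ge1$, also join every city $(x,h_i)$ with
$x\ge0$ to the city $(x,h_{i-1})$. This costs
$(W/q^{2i}+1)\,q^{2i-1}\le2W/q$ for each of the $q$ values of $i$. We obtain a
connected graph of length at most $6W$ on all cities. Doubling its edges and
shortcutting an Euler tour gives a tour of length at most $12W$, whereas
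$c(S)\ge qW$.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $S$ be a 2-optimal tour and $T$ a shortest tour for $n\ge3$ cities in
$\R^d$, and choose $K:=(\log n)^{1/(2d+6)}>1$. The edges of $S$ of length at
most $c(T)/n$ contribute at most $c(T)$ to $c(S)$. All other edge lengths lie
in $(c(T)/n,\,c(T)]$, which is covered by $\lceil\log n/\log K\rceil$ ranges of
the form $(r/K,r]$. We apply Lemma~\ref{lem:flat} to the flat edges in each
range and~\eqref{eq:bent} to the bent edges. As $K^{2d+5}=(\log n)/K$, this
gives
\[ \frac{c(S)}{c(T)}\ \le\ 1+24\left\lceil\frac{\log n}{\log K}\right\rceil
+O\!\left(\frac{\log n}{K}\right)\ =\ O\!\left(\frac{\log n}{\log\log n}\right). \]

For the lower bound let $n\ge3^8$, and let $q$ be the largest odd integer with
$q^{2q+2}\le n$. Then $3\le q\le\log n$ and $\log n<(2q+6)\log(q+2)$, so
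$q=\Omega(\log n/\log\log n)$. The instance of Lemma~\ref{lem:lower}, placed in
a plane of $\R^d$, shows that the approximation ratio is at least $q/12$.
\end{proof}

\end{document}
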